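\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{$\blacksquare$\par\medskip}

\newcommand{\field}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\wght}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\depth}{\mathrm{depth}\,}
\newcommand{\gkdim}{\mathrm{GKdim}\,}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}

\title{The AS-Cohen-Macaulay property for quantum projected Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

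\begin{document}
\maketitle

\begin{abstract}
Quantised coordinate rings of projected Richardson varieties and of their affine cells are proved to be AS-Cohen-Macaulay domains and maximal orders. The highest weight, the base field and the nonzero parameter $q$ are arbitrary, and the Lie algebra may be any symmetrisable Kac-Moody algebra. In finite type, for $q$ not a root of unity, this covers every torus invariant prime quotient of a quantum flag manifold or a quantum Schubert cell. Each of the algebras is AS-Gorenstein exactly when its classical counterpart is Gorenstein.
\end{abstract}

\noindent{\bf 2020 MSC:} 16E65, 16T20, 17B37, 14M15

\noindent{\bf Keywords:} Quantum flag manifolds, Richardson varieties, dual canonical bases, Cohen-Macaulay, maximal orders

\section{Introduction}
A flag manifold $G/P$ is stratified by the images of the Richardson varieties of $G/B$. These projected Richardson varieties include the Schubert varieties and the positroid varieties. They are normal and Cohen-Macaulay by work of A.~Knutson, T.~Lam and D.~Speyer \cite{KLS}. In the quantum setting the strata reappear as torus invariant prime ideals \cite{Yak10}. One therefore expects the corresponding quotients to be AS-Cohen-Macaulay and to be maximal orders, the latter being the noncommutative form of normality.

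Several cases are known. T.H.~Lenagan and L.~Rigal obtained both properties for quantum Schubert varieties in Grassmannians \cite{LR06}, \cite{LR08}. S.~Kolb proved the AS-Cohen-Macaulay property for quantum flag manifolds of minuscule weight, together with their Schubert varieties, big cells and determinantal varieties, when $q$ is not a root of unity \cite{Kolb}. The strongest results we are aware of are due to L.~Rigal and P.~Zadunaisky. They treat Richardson varieties in Grassmannians of type $A$ \cite{RZ12}, and Schubert varieties for all semisimple Lie algebras when $q$ is not a root of unity \cite{RZ21}. In both cases the algebra degenerates to a twisted semigroup ring, which is a domain.

Here both properties are proved for all quantum projected Richardson varieties and their affine cells, over any field, for any $q\neq0$, and for any symmetrisable Kac-Moody algebra (Theorems \ref{main} and \ref{maxord}). In finite type and away from roots of unity, these are all the invariant prime quotients of quantum flag manifolds and quantum Schubert cells (Corollary \ref{primes}). This applies in particular to quantum Grassmannians and quantum matrices. The AS-Gorenstein property is independent of the field and of $q$. For Schubert varieties of finite type it is decided by an explicit condition on roots. In general we reduce it to the symmetry of a Hilbert series.

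The proof of the AS-Cohen-Macaulay property carries a commutative picture over to the quantum setting. P.~Caldero degenerated Schubert varieties to toric varieties by means of the dual canonical basis \cite{Cal}. S.~Morier-Genoud showed that Richardson varieties become unions of toric strata \cite{Mor}, and N.~Fujita indexed these strata by reduced subwords \cite{Fuj}. Knutson had earlier degenerated Schubert patches to subword complexes and deduced Cohen-Macaulayness from shellability \cite{Knu}. For positroid varieties see also \cite{CEH}. We show that such a degeneration exists for all projected Richardson varieties and all $q$.

The limit is usually reducible, so it shows neither that the algebra is a domain nor that it is a maximal order. For these two properties we use an induction along the Bruhat order, which compares three quantum Richardson varieties through their rings of $\mathfrak{sl}_2$-highest and lowest weight vectors.

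Section \ref{prelim} collects the combinatorics of subwords and crystals. Section \ref{quantum} introduces the algebras and describes their multiplication in the dual canonical basis. Section \ref{ASCM} contains the main results and closes with two examples.

\section{Preliminaries}\label{prelim}
We write $\N_0$ for the nonnegative integers and order $\Z^n$ lexicographically.

\subsection{Kac-Moody algebras}
Let $\gfrak$ be a symmetrisable Kac-Moody algebra with simple roots $\pi=\{\alpha_1,\dots,\alpha_r\}$. Normalise the invariant form so that the numbers $d_i=(\alpha_i,\alpha_i)/2$ are positive integers. Choose fundamental weights $\omega_i$ and put $P^+=\sum_i\N_0\omega_i$ and $\rho=\sum_i\omega_i$. Weights are ordered by $\mu\le\nu$ if $\nu-\mu\in\N_0\pi$.

The Weyl group $W$ has simple reflections $s_i$, length function $l$ and Bruhat order $\le$. For $S\subseteq\pi$ let $W^S$ be the set of shortest representatives of the cosets in $W/W_S$. A weight in $P^+$ is regular if its stabiliser is trivial.

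\subsection{Subwords}
Fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$. For $v\in W$ let $\mathcal J(v)$ be the family of those $J\subseteq\{1,\dots,l\}$ for which the subword indexed by $J$ is a reduced expression of $v$. We say that $Z\subseteq\{1,\dots,l\}$ \emph{contains $v$} if it contains a member of $\mathcal J(v)$.

A family of sets of equal cardinality will be called \emph{shellable} if it has an ordering $J_1,\dots,J_p$ with the following property: for all $j<k$ there is $h<k$ such that $J_h\setminus J_k$ is a single element, and this element lies in $J_j$. This is the usual notion for the simplicial complex whose facets are the complements of the $J_k$.

\begin{proposition}\label{shell}{\upshape\cite[Theorem 2.5]{KM}}
For $v\le w$ the family $\mathcal J(v)$ is shellable.
\end{proposition}

\subsection{Crystals and paths}
For $\lambda\in P^+$ let $B(\lambda)$ be the highest weight crystal, with structure maps $\tilde e_i,\tilde f_i,\vep_i,\vph_i,\wght$. Let $b_{w\lambda}$ be its element of weight $w\lambda$. The top and the bottom of an $i$-string are its elements with $\vep_i=0$ and $\vph_i=0$, respectively. We regard $B(\lambda+\mu)$ as a subset of $B(\lambda)\otimes B(\mu)$, with the convention
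\begin{equation}\label{tensor}
\begin{aligned}
\vep_i(b\otimes b')&=\max\{\vep_i(b),\ \vep_i(b')-(\wght\, b,\alpha_i^\vee)\},\\
\vph_i(b\otimes b')&=\max\{\vph_i(b'),\ \vph_i(b)+(\wght\, b',\alpha_i^\vee)\}.
\end{aligned}
\end{equation}
The Demazure crystals $B_w(\lambda)$ and the opposite Demazure crystals $B^v(\lambda)$ have the following properties \cite[Sections 3, 4]{Kas93b}.
\begin{enumerate}
\item[(D1)] One has $B_e(\lambda)=\{b_\lambda\}$. If $s_iw<w$, then $B_w(\lambda)$ is the union of the $i$-strings whose top lies in $B_{s_iw}(\lambda)$.
\item[(D2)] If $v<s_iv$, then $B^v(\lambda)$ is the union of the $i$-strings whose bottom lies in $B^{s_iv}(\lambda)$.
\item[(D3)] The intersection of $B^v(\lambda)$ with an $i$-string is empty, the whole string, or its bottom.
\end{enumerate}

Let $\lambda\neq0$ have stabiliser $W_S$. The crystal $B(n\lambda)$ is realised by the Lakshmibai-Seshadri paths of shape $n\lambda$, which we parametrise by $[0,n]$. Such a path starts at $0$ and has successive velocities $\tau_1\lambda,\dots,\tau_p\lambda$, for directions $\tau_1>\dots>\tau_p$ in $W^S$. Each break is subject to an integrality condition, which involves only its time and the two adjacent directions and is void at integer times. We use the following facts \cite{Lit95}, \cite[Chapters 8, 9]{Kas02}.
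\begin{enumerate}
\item[(P1)] For $v,w\in W^S$, a path lies in $B_w(n\lambda)$ if and only if $\tau_1\le w$, and in $B^v(n\lambda)$ if and only if $\tau_p\ge v$.
\item[(P2)] The inclusion $B((m+n)\lambda)\subseteq B(m\lambda)\otimes B(n\lambda)$ cuts a path at time $m$.
\item[(P3)] Stretching a path $\eta$ to $t\mapsto k\eta(t/k)$ defines a map $B(n\lambda)\to B(kn\lambda)$ which turns $\tilde e_i$ into $\tilde e_i^k$ and multiplies $\vep_i$ and $\vph_i$ by $k$.
\end{enumerate}

\subsection{String coordinates}
For $b\in B_w(\lambda)$ put $b^{(1)}=b$ and, for $k=1,\dots,l$,
\[
a_k=\vep_{i_k}(b^{(k)}),\qquad c_k=\vph_{i_k}(b^{(k)}),\qquad b^{(k+1)}=\tilde e_{i_k}^{a_k}b^{(k)}.
\]
By (D1) one has $b^{(l+1)}=b_\lambda$, so $b$ is determined by $(\lambda,a)$. With $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ one finds
\[
a_k+c_k=\Big(\lambda-\sum_{j>k}a_j\alpha_{i_j},\alpha_{i_k}^\vee\Big),\qquad
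\wght\,b=w\lambda+\sum_kc_k\beta_k.
\]
Thus $(\lambda,a)$ and $(\lambda,c)$ differ by a unimodular linear transformation. We call $\gamma(b)=(\lambda,c)$ the \emph{exponent} of $b$. For example, $\gamma(b_{w\lambda})=(\lambda,0)$. Let $\Gamma_w\subseteq P^+\times\N_0^l=\N_0^{r+l}$ be the set of all exponents.

By P.~Littelmann's theorem \cite[Section 1]{Lit98}, the vectors $a$ occurring for a given $\lambda$ are those integral points of a fixed rational polyhedral cone for which all $c_k$ are nonnegative. Hence $\Gamma_w$ is the set of integral points of a rational polyhedral cone. Define
\[
Z(c)=\{k\,|\,c_k=0\},\qquad
\Gamma_{v,w}=\{(\lambda,c)\in\Gamma_w\,|\,Z(c)\mbox{ contains }v\}.
\]
The set $\Gamma_{v,w}$ is a union of faces of $\Gamma_w$. For the longest element of a finite Weyl group the next lemma is due to Fujita \cite[Theorem 1]{Fuj}.

\begin{lemma}\label{faces}
Let $\lambda$ be regular, $b\in B_w(\lambda)$ and $v\in W$. Then $b\in B^v(\lambda)$ if and only if $\gamma(b)\in\Gamma_{v,w}$.
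\end{lemma}
\begin{pf}
We use induction on $l$. For $l=0$ both conditions say that $v=e$. Let $l>0$ and $i=i_1$.

If $c_1>0$, then neither $b$ nor $b^{(2)}$ is the bottom of their $i$-string. By (D3), $b\in B^v(\lambda)$ is equivalent to $b^{(2)}\in B^v(\lambda)$, and the claim follows.

If $c_1=0$, put $u=\min\{v,s_iv\}$. By (D2), $b\in B^v(\lambda)$ is equivalent to $b^{(2)}\in B^u(\lambda)$. By the subword property, $Z(c)$ contains $v$ if and only if $Z(c)\setminus\{1\}$ contains $u$. Again the claim follows.
\end{pf}

\section{Quantum groups and quantum Richardson varieties}\label{quantum}
From now on $\field$ is any field and $q$ is any nonzero element of $\field$. Put $q_i=q^{d_i}$.

\subsection{Quantum groups}
Let $U$ be the quantised enveloping algebra of $\gfrak$ over $\Q(\bq)$, where $\bq$ is an indeterminate. We use the coproduct
\[
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i\otimes F_i.
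\]
The subalgebras generated by the $E_i$ and by the $F_i$ are denoted by $U^+$ and $U^-$.

The simple module $V(\lambda)$, $\lambda\in P^+$, has a lower global basis $\{G(b)\,|\,b\in B(\lambda)\}$ \cite{Kas91}. Its span over $\Z[\bq^{\pm1}]$ is the integral form of $V(\lambda)$, which is stable under the divided powers $E_i^{(k)}$ and $F_i^{(k)}$. A bar invariant element which lies in the integral form and in the crystal lattice is determined by its residue at $\bq=0$.

Let $\iota:V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ be the canonical embedding. It preserves integral forms and crystal lattices, induces the inclusion of crystals, and sends $G(b_{w(\lambda+\mu)})$ to $G(b_{w\lambda})\otimes G(b_{w\mu})$.

The spaces $V_w(\lambda)=U^+G(b_{w\lambda})$ and $V^v(\lambda)=U^-G(b_{v\lambda})$ are spanned by the $G(b)$ with $b\in B_w(\lambda)$ and $b\in B^v(\lambda)$, respectively. The first is $F_i$-stable if $s_iw<w$, and the second is $E_i$-stable if $v<s_iv$ \cite{Kas93b}.

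\subsection{Quantum flag manifolds}
Let $R_\lambda$ be the graded dual of the integral form of $V(\lambda)$, specialised to $\field$ by $\bq\mapsto q$. Let $\{x_b\}$ be its basis dual to $\{G(b)\}$. We put $\wght\,x_b=\wght\,b$ and $f_{w\lambda}=x_{b_{w\lambda}}$. The product $xy=(x\otimes y)\circ\iota$ makes
\[
R=\bigoplus_{\lambda\in P^+}R_\lambda
\]
an algebra, graded both by the degree $\lambda$ and by the weight. Weight vectors are understood to be homogeneous for both gradings. Two elements are said to $q$-commute if they commute up to a power of $q$.

The divided powers act on $R$ from the right. For weight vectors $x,y$ the coproduct gives
\begin{align}
(xy)F_i^{(k)}&=\sum_{m+n=k}q_i^{\,n(m+(\wght\,x,\alpha_i^\vee))}\,(xF_i^{(m)})(yF_i^{(n)}),\label{leibF}\\
(xy)E_i^{(k)}&=\sum_{m+n=k}q_i^{\,m(n-(\wght\,y,\alpha_i^\vee))}\,(xE_i^{(m)})(yE_i^{(n)}).\label{leibE}
\end{align}
By \cite[Lemma 5.1.1]{Kas93a} one has
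\begin{equation}\label{top}
x_bF_i^{(k)}=\begin{cases}x_{\tilde e_i^kb}&k=\vep_i(b),\\0&k>\vep_i(b),\end{cases}\qquad
x_bE_i^{(k)}=\begin{cases}x_{\tilde f_i^kb}&k=\vph_i(b),\\0&k>\vph_i(b).\end{cases}
\end{equation}
No quantum integer occurs in these formulas. This is why roots of unity cause no difficulty below.

Consider the braiding $V(\mu)\otimes V(\lambda)\to V(\lambda)\otimes V(\mu)$ of \cite[32.1.5]{Lus}, normalised to be compatible with $\iota$. On $G(b_\mu)\otimes G(b)$ it acts as the flip times an integral power of $\bq$. These vectors generate the integral form of the tensor product under the $F_i^{(k)}$, so the braiding preserves integral forms. Hence weight vectors $x\in R_\lambda$ and $y\in R_\mu$ satisfy
\begin{equation}\label{Rmat}
xy=q^{(\lambda,\mu)-(\wght\,x,\wght\,y)}yx+\sum_jy_jx_j,
\end{equation}
with weight vectors $x_j\in R_\lambda$, $y_j\in R_\mu$ such that $\wght\,x_j>\wght\,x$ and $\wght\,y_j<\wght\,y$.

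\subsection{Quantum Schubert varieties}
Let $Q_w$ be the span of all $x_b$ with $b\notin B_w(\lambda)$, and $Q^v$ the span of all $x_b$ with $b\notin B^v(\lambda)$. Both are ideals of $R$, because $\iota$ maps $V_w(\lambda+\mu)$ into $V_w(\lambda)\otimes V_w(\mu)$, and likewise for $V^v$. The algebra $R_w=R/Q_w$ has the basis $\{x_\gamma\,|\,\gamma\in\Gamma_w\}$, where $x_{\gamma(b)}=x_b$.

The following rule goes back to \cite{BZ} and \cite{Cal}; see also \cite{RZ21}. We give the proof in the generality needed here.

\begin{proposition}\label{product}
Let $\gamma,\gamma'\in\Gamma_w$ have coordinates $a,c$ and $a',c'$, and put $\theta(\gamma,\gamma')=\sum_kd_{i_k}c_ka'_k$. In $R_w$ one has
\begin{equation}\label{lead}
x_\gamma x_{\gamma'}\in q^{\theta(\gamma,\gamma')}x_{\gamma+\gamma'}+\sum_{\delta<\gamma+\gamma'}\field x_\delta.
\end{equation}
This holds for the lexicographic order in $(\lambda,c)$ and also for that in $(\lambda,a)$.
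\end{proposition}
\begin{pf}
The case $l=0$ is clear. Let $i=i_1$, $\gamma=\gamma(b)$ and $\gamma'=\gamma(b')$, and write $x_bx_{b'}=\sum_dz_dx_d$ in $R_w$. The $F_i^{(k)}$ act on $R_w$ since $s_iw<w$. By (\ref{leibF}) and (\ref{top}) they annihilate $x_bx_{b'}$ for $k>m:=a_1+a_1'$. So $z_d\neq0$ implies $\vep_i(d)\le m$, again by (\ref{top}). Applying $F_i^{(m)}$ gives
\[
\sum_{\vep_i(d)=m}z_d\,x_{\tilde e_i^md}=q_i^{c_1a_1'}x_{b^{(2)}}x_{b'^{(2)}}.
\]
All three kinds of indices here are tops of $i$-strings, so they lie in Demazure crystals for $s_iw$. Pass to $R_{s_iw}$ and use induction on $l$. Since all $d$ have the weight $\wght\,b+\wght\,b'$, one has $\vep_i(d)-m=\vph_i(d)-(c_1+c_1')$. The assertion follows for both orders.
\end{pf}

For extremal vectors there are no lower terms; compare \cite{Cal} and \cite[Section 6]{Kim}.

\begin{lemma}\label{extremal}
Let $\lambda,\mu\in P^+$.
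\begin{enumerate}
\item In $R_w$ the element $f_{w\mu}$ $q$-commutes with every weight vector. For $b\in B_w(\lambda)$ one has $b_{w\mu}\otimes b\in B_w(\lambda+\mu)$ and $f_{w\mu}x_b=x_{b_{w\mu}\otimes b}$. In terms of exponents, $f_{w\mu}x_{(\lambda,c)}=x_{(\lambda+\mu,c)}$.
\item In $R/Q^v$ the element $f_{v\mu}$ $q$-commutes with every weight vector. For $b\in B^v(\lambda)$ the product $x_bf_{v\mu}$ equals $x_{b\otimes b_{v\mu}}$ if $b\otimes b_{v\mu}\in B^v(\lambda+\mu)$, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{pf}
The commutation statements follow from (\ref{Rmat}), as $w\mu$ is the least weight of $V_w(\mu)$ and $v\mu$ is the greatest weight of $V^v(\mu)$.

Left multiplication by $f_{w\mu}$ is the specialised transpose of
\[
\psi=(f_{w\mu}\otimes\mathrm{id})\circ\iota:V_w(\mu+\lambda)\to V_w(\lambda).
\]
Since $f_{w\mu}$ vanishes on each $E_iV_w(\mu)$, one has $\psi(uG(b_{w(\mu+\lambda)}))=uG(b_{w\lambda})$ for $u\in U^+$. Hence $\psi$ commutes with the bar involutions. It also preserves integral forms and crystal lattices. The residue of $\psi(G(d\otimes d'))$ is $d'$ if $d=b_{w\mu}$, and zero otherwise. So $\psi(G(d\otimes d'))$ is $G(d')$ or zero accordingly.

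Thus $f_{w\mu}x_b$ is $x_{b_{w\mu}\otimes b}$ if $b_{w\mu}\otimes b\in B_w(\lambda+\mu)$, and zero otherwise. Proposition \ref{product} rules out zero and identifies the exponent. Part 2 follows in the same way from the $U^-$-linear map $(\mathrm{id}\otimes f_{v\mu})\circ\iota$ on $V^v(\lambda+\mu)$.
\end{pf}

\begin{lemma}\label{onto}
Let $\lambda\in P^+$ have stabiliser $W_S$, and let $w\in W^S$ and $c\in\N_0^l$. Then $(n\lambda,c)\in\Gamma_w$ for all large $n$.
\end{lemma}
\begin{pf}
Let $l>0$, $i=i_1$ and $w'=s_iw$. Then $w'\in W^S$ and $(w'\lambda,\alpha_i^\vee)>0$. By induction, for large $n$ there is $d^n\in B_{w'}(n\lambda)$ with exponent $(n\lambda,c_2,\dots,c_l)$. Lemma \ref{extremal} gives $d^{n+1}=b_{w'\lambda}\otimes d^n$. By (\ref{tensor}) one has $\vep_i(d^n)=0$ and $\vph_i(d^n)\ge c_1$ for large $n$. The element with $\vph_i=c_1$ in the $i$-string of $d^n$ has the required exponent.
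\end{pf}

\subsection{Quantum projected Richardson varieties}\label{rich}
For $v\le w$ let $Q_{v,w}$ be the set of $x\in R_w$ such that $f_{w\rho}x$ lies in the image of $Q^v$. By Lemmas \ref{faces} and \ref{extremal} it is spanned by the $x_\gamma$ with $\gamma\notin\Gamma_{v,w}$. It is an ideal because $f_{w\rho}$ $q$-commutes with weight vectors. Hence
\[
R_{v,w}=R_w/Q_{v,w}
\]
has the basis $\{x_\gamma\,|\,\gamma\in\Gamma_{v,w}\}$. In regular degrees it agrees with $R/(Q_w+Q^v)$. The algebra $R_{v,w}$ does not depend on the reduced expression, and $R_{e,w}=R_w$.

Let $\Lambda\neq0$ be the intersection of $P^+$ with a subgroup of $\Z P^+$, and put $S=\{\alpha_i\,|\,(\Lambda,\alpha_i)=0\}$. For $w\in W^S$ and any $v\le w$ in $W$ define the \emph{quantum projected Richardson variety}
\[
R_{v,w}(\Lambda)=\bigoplus_{\lambda\in\Lambda}(R_{v,w})_\lambda.
\]
We grade it over $\N_0$ by an additive function on $\Lambda$ which is positive away from $0$. For $\Lambda=\N_0\lambda$ we write $R_{v,w}(\lambda)$, and similarly $R_w(\lambda)$ and $R(\lambda)$. The choice $\Lambda=\sum_{\alpha_i\notin S}\N_0\omega_i$ gives the multihomogeneous coordinate rings.

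If $\dim\gfrak<\infty$, $\field=\C$ and $q=1$, then $R_{v,w}(\lambda)$ is the homogeneous coordinate ring of the image of the Richardson variety $\overline{BwB/B}\cap\overline{B^-vB/B}$ in $G/P_S\subseteq\mathbb P(V(\lambda))$.

\begin{remark}\label{compare}\upshape
Let $\dim\gfrak<\infty$. By \cite[27.1.7, 27.3]{Lus}, the vectors $\iota(G(b\otimes b'))$ belong to the canonical basis of the tensor product, which is unitriangular with respect to the basis $G(b)\otimes G(b')$. So the products $x_bx_{b'}$ with $b\otimes b'\in B(n\lambda)\subseteq B(\lambda)\otimes B((n-1)\lambda)$ form a basis of $R_{n\lambda}$. In particular $R(\lambda)$ is generated in degree one. By (P1) and (P2), exactly $|B_w(n\lambda)|$ of these products have $b\in B_w(\lambda)$. The others lie in $Q_w$ and therefore span $Q_w\cap R_{n\lambda}$. Thus $Q_w\cap R(\lambda)$ is generated in degree one too.

For $q$ not a root of unity, $R(\lambda)$ and $R_w(\lambda)$ are therefore the algebras $S_q[G/P_S]$ and $S^w_q[G/P_S]$ of \cite{Kolb}. The different choice of coproduct at most inverts $q$ and reverses the multiplication, which affects none of our statements. $\square$
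\end{remark}

\subsection{Quantum cells and determinantal varieties}\label{cells}
The $f_{w\mu}$ are regular normal elements of $R_{v,w}$ and satisfy $f_{w\mu}f_{w\lambda}=f_{w(\mu+\lambda)}$. Invert them, and let $A_{v,w}$ be the part of degree zero. We call it a \emph{quantum cell}. By Lemmas \ref{extremal} and \ref{onto} it has the basis
\[
y_c=f_{w\lambda}^{-1}x_{(\lambda,c)},\qquad c\in\N_0^l,\ Z(c)\mbox{ contains }v,
\]
where $y_c$ does not depend on the choice of $\lambda$ with $(\lambda,c)\in\Gamma_w$. The $y_c$ satisfy (\ref{lead}) for the bilinear form $\theta((0,c),(0,c'))$. We grade $A_{v,w}$ by the height of $\wght\,y_c=\sum_kc_k\beta_k$.

Let $\Lambda$ and $w\in W^S$ be as in Section \ref{rich}, and let $\lambda_0$ be the sum of a finite set of generators of $\Lambda$. Its stabiliser is $W_S$, and inverting $f_{w\lambda_0}$ inverts all $f_{w\mu}$ with $\mu\in\Lambda$. Lemma \ref{onto} shows that
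\begin{equation}\label{dehom}
R_{v,w}(\Lambda)[f_{w\lambda_0}^{-1}]=\bigoplus_{\mu\in\Z\Lambda}f_{w\mu}A_{v,w},
\end{equation}
which is an iterated skew Laurent extension of $A_{v,w}$.

The \emph{quantum determinantal varieties} of \cite{Kolb} arise by inverting $f_\lambda$ instead. For $\lambda\neq0$ with stabiliser $W_S$ and $w\in W^S$ put
\[
D_w(\lambda)=R_w(\lambda)[f_\lambda^{-1}]_0.
\]
In finite type the longest element of $W^S$ gives the quantum big cell. By Lemma \ref{extremal}.2 for $v=e$ and Proposition \ref{product}, right multiplication by $f_\lambda$ sends each basis element of $R_w(\lambda)$ to a basis element with the same vector $a$. Hence $D_w(\lambda)$ has a basis of elements $x_\gamma f_{n\lambda}^{-1}$ indexed by the vectors $a$ which occur in $B_w(n\lambda)$ for large $n$. These are the integral points of a rational polyhedral cone, namely the projection of the cone spanned by the pairs $(n\lambda,a)$. The basis satisfies (\ref{lead}) for the form $\theta(\gamma-\gamma(b_{n\lambda}),\gamma')$, which is bilinear in $a$ and $a'$. As in \cite{Kolb}, the degree of a basis element is $\sum_{\alpha_{i_k}\notin S}a_k$.

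\section{The AS-Cohen-Macaulay property}\label{ASCM}

\subsection{Depth and normal elements}
Let $A$ be a noetherian, connected, $\N_0$-graded algebra with augmentation ideal $\mathfrak m$. It is \emph{AS-Cohen-Macaulay} if its left and right local cohomology at $\mathfrak m$ are concentrated in one and the same degree. Its depth is the least $i$ with $\mathrm{Ext}_A^i(\field,A)\neq0$. It has \emph{enough normal elements} if $A/P$ contains a nonzero homogeneous normal element of positive degree for each graded prime $P\neq\mathfrak m$ \cite{Zha97}.

If $A$ has enough normal elements, then the least and greatest degrees of nonzero local cohomology are $\depth A$ and $\gkdim A$ \cite[Section 2]{LR06}. Such an algebra is therefore AS-Cohen-Macaulay once its depth on each side is at least $\gkdim A$.

\begin{lemma}\label{normal}
Let $A$ be $R_{v,w}(\Lambda)$, $A_{v,w}$ or $D_w(\lambda)$, and let $P\neq\mathfrak m$ be a graded prime. Then $A/P$ has a nonzero homogeneous normal element of positive degree.
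\end{lemma}
\begin{pf}
For $R_{v,w}(\Lambda)$ choose $\mu\neq0$ such that $A_\mu\not\subseteq P$. Among the weight vectors in $A_\mu\setminus P$ choose $x$ of maximal weight. All $x_j$ in (\ref{Rmat}) then lie in $P$, so $x$ is normal modulo $P$.

For $A_{v,w}$ choose $\mu$ such that $f_{w\mu}^{-1}x\notin P$ for some weight vector $x\in R_\mu$ with $\wght\,x>w\mu$, and take such an $x$ of maximal weight. The denominators $q$-commute with all weight vectors, so (\ref{Rmat}) shows that $f_{w\mu}^{-1}x$ is normal modulo $P$. For $D_w(\lambda)$ argue in the same way with an element $yf_{n\lambda}^{-1}\notin P$ for which $\wght\,y<n\lambda$ is minimal.
\end{pf}

\subsection{Algebras with a semitoric basis}
Let $\Gamma\subseteq\N_0^n$ be the intersection of a rational polyhedral cone with a subgroup of $\Z^n$. Fix an additive function $\deg:\Gamma\to\N_0$ which is positive away from $0$. For a nonempty union $\Sigma$ of faces of $\Gamma$, let $\field[\Sigma]$ be the quotient of the monoid algebra $\field[\Gamma]$ by the span of the monomials outside $\Sigma$.

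\begin{definition}
A graded algebra $A$ is of type $\Sigma$ if it has a basis $\{x_\gamma\,|\,\gamma\in\Sigma\}$, with $x_0=1$ and $x_\gamma$ homogeneous of degree $\deg\gamma$, such that {\upshape(\ref{lead})} holds for some integral bilinear form $\theta$. Here $x_\delta=0$ for $\delta\notin\Sigma$.
\end{definition}

For $\Sigma=\Gamma$ the next statement is part of the method of \cite{RZ21}.

\begin{proposition}\label{transfer}
An algebra $A$ of type $\Sigma$ is noetherian and has the Hilbert series of $\field[\Sigma]$. Its depth on each side is at least $\depth\field[\Sigma]$.
\end{proposition}
\begin{pf}
Define a product $A^{(k)}$ on the vector space $A$ by keeping in $x_\gamma x_{\gamma'}$ only the terms whose exponent agrees with $\gamma+\gamma'$ in the first $k$ coordinates. Thus $A^{(0)}=A$. Placing $x_\gamma$ in level $\gamma_k+\deg\gamma$ defines an algebra filtration of $A^{(k-1)}$ by finite dimensional graded subspaces, beginning with $\field$. The associated graded algebra is $A^{(k)}$.

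The last algebra $A^{(n)}$ is the twist of $\field[\Sigma]$ by the bicharacter $q^\theta$. It is a quotient of a quantum affine space and hence noetherian. Twisting is an equivalence of categories of $\Z^n$-graded modules \cite{Zha96}, which preserves $\field$ and the shifts of the algebra. So $A^{(n)}$ has the depth of $\field[\Sigma]$ on both sides. The noetherian property and the vanishing of $\mathrm{Ext}^i(\field,A)$ lift through filtrations of the above kind \cite[1.6.9]{McR}, \cite[Section 2]{RZ21}. The Hilbert series is the same at every step.
\end{pf}

\begin{lemma}\label{glue}
Let $c_1,\dots,c_l$ be among the coordinates of $\Gamma$. Assume that for every $J\subseteq\{1,\dots,l\}$ the face $\Gamma^J=\{c_j=0\mbox{ for all }j\in J\}$ has rank $d-|J|$. Let $J_1,\dots,J_p$ be a shellable family of sets of cardinality $m$. Then $\field[\Gamma^{J_1}\cup\dots\cup\Gamma^{J_p}]$ is Cohen-Macaulay of dimension $d-m$.
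\end{lemma}
\begin{pf}
The dimension is clear. We use descending induction on $m$, and induction on $p$. Each $\Gamma^J$ is a normal affine monoid, so the case $p=1$ is Hochster's theorem \cite{Hoc}. This includes the case $m=l$.

Let $p>1$, with the sets in shelling order, and put $X=\bigcup_{j<p}\Gamma^{J_j}$ and $Y=\Gamma^{J_p}$. Then $X\cap Y$ is a nonempty union of faces $\Gamma^{J_p\cup\{k\}}$, and the sets $J_p\cup\{k\}$ are shellable in any order. By induction $\field[X]$ and $\field[Y]$ have depth $d-m$, and $\field[X\cap Y]$ has depth $d-m-1$. The exact sequence
\[
0\to\field[X\cup Y]\to\field[X]\oplus\field[Y]\to\field[X\cap Y]\to0
\]
gives $\depth\field[X\cup Y]\ge d-m$.
\end{pf}

\subsection{The main result}
\begin{theorem}\label{main}
Let $\gfrak$ be a symmetrisable Kac-Moody algebra, $\field$ a field and $q\in\field\setminus\{0\}$. The algebras
\[
R_{v,w}(\Lambda),\qquad A_{v,w},\qquad D_w(\lambda)
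\]
of Sections \ref{rich} and \ref{cells} are noetherian, have enough normal elements, and are AS-Cohen-Macaulay. Their Gelfand-Kirillov dimensions are $l(w)-l(v)+\mathrm{rank}\,\Lambda$, $l(w)-l(v)$ and $l(w)$, respectively.
\end{theorem}
\begin{pf}
For $R_{v,w}(\Lambda)$ take $\Gamma=\Gamma_w\cap(\Lambda\times\N_0^l)$. The face $\Gamma^J$ contains $\Lambda\times\{0\}$. By Lemma \ref{onto}, applied to $\lambda_0$, it projects onto the set of all $c\in\N_0^l$ which vanish on $J$. So it has rank $\mathrm{rank}\,\Lambda+l-|J|$. For $A_{v,w}$ take $\Gamma=\N_0^l$, where $\Gamma^J$ has rank $l-|J|$.

In both cases the algebra is of type
\[
\Sigma=\bigcup_{J\in\mathcal J(v)}\Gamma^J.
\]
By Proposition \ref{shell} and Lemma \ref{glue}, the ring $\field[\Sigma]$ is Cohen-Macaulay of the stated dimension. The algebra $D_w(\lambda)$ is of type $\Sigma=\Gamma$ for a normal affine monoid of rank $l$, so here Hochster's theorem suffices.

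In all cases Proposition \ref{transfer} shows that the algebra is noetherian, that its Gelfand-Kirillov dimension is $\dim\field[\Sigma]$, and that its depth on each side is at least this number. Lemma \ref{normal} completes the proof.
\end{pf}

\subsection{The maximal order property}
By a \emph{maximal order} we mean a noetherian domain $A$ such that, for every nonzero ideal $I$, the subrings
\[
O_l(I)=\{y\,|\,yI\subseteq I\},\qquad O_r(I)=\{y\,|\,Iy\subseteq I\}
\]
of its division ring of fractions equal $A$ \cite[5.1.4]{McR}. This class is closed under inverting a nonzero normal element, and under skew polynomial and skew Laurent extensions by an automorphism \cite[IV.2.1, V.2.5]{MR}. An $\N_0$-filtered ring belongs to it if its associated graded ring does \cite[5.1.6]{McR}. We also recall that ideals of a noetherian ring extend to ideals of its Ore localisations \cite[2.1.16]{McR}.

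Two lemmas allow us to descend from a localisation.

\begin{lemma}\label{descent}
Let $A$ be of type $\Sigma$. Let $g$ be a regular element which $q$-commutes with all $x_\gamma$, and such that each $x_\gamma g$ is a scalar multiple of a basis element. Assume the following condition.
\begin{enumerate}
\item[$(*)$] If there is $m$ such that $x_{n\gamma}\in Ag^{n-m}$ for all $n\ge m$, then $x_\gamma\in Ag$.
\end{enumerate}
If $A[g^{-1}]$ is a maximal order, then so is $A$. Condition $(*)$ holds whenever there is $\delta\in\Sigma$ with $x_\gamma g\in\field x_{\gamma+\delta}$ for all $\gamma\in\Sigma$.
\end{lemma}
\begin{pf}
The algebra $A$ is a noetherian domain, and each ideal $Ag^k$ is spanned by basis elements. Let $I$ be a nonzero ideal and $O=O_l(I)$. Since $IA[g^{-1}]$ is an ideal of a maximal order, $O\subseteq A[g^{-1}]$. For $0\neq z\in I$ the left $A$-module $O$ is isomorphic to the left ideal $Oz$. It is thus finitely generated, and $O\subseteq Ag^{-m}$ for some $m$.

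Suppose $O\neq A$. Multiplying by a power of $g$, we find $xg^{-1}\in O$ with $x\in A\setminus Ag$. After subtracting an element of $A$ from $xg^{-1}$, no basis element occurring in $x$ lies in $Ag$. Let $\gamma$ be the greatest exponent in $x$. The element $(xg^{-1})^ng^n$ is a product of $n$ conjugates of $x$ by powers of $g$, each with greatest exponent $\gamma$. As $n\gamma\in\Sigma$, formula (\ref{lead}) shows that $x_{n\gamma}$ occurs in this product. But the product lies in $Og^n\subseteq Ag^{n-m}$. Hence $x_{n\gamma}\in Ag^{n-m}$ for all $n\ge m$, and $(*)$ gives the contradiction $x_\gamma\in Ag$. The ring $O_r(I)$ is treated in the same way.

For the last assertion, $x_{n\gamma}\in Ag^{n-m}$ implies $n(\gamma-\delta)+m\delta\in\Gamma$. Divide by $n$ and let $n$ tend to infinity. Then $\gamma-\delta$ lies in the cone of $\Gamma$, and hence in $\Gamma$. Any face containing $\gamma$ contains the summand $\gamma-\delta$. So $\gamma-\delta\in\Sigma$ and $x_\gamma\in Ag$.
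\end{pf}

\begin{lemma}\label{laurent}
Let $A$ be a $\Z^r$-graded noetherian domain, and let $\sigma$ be an automorphism acting by a scalar on each homogeneous component. If $A[f^{\pm1};\sigma]$ is a maximal order, then so is $A$.
\end{lemma}
\begin{pf}
This is the usual reduction to graded ideals. The graded ring of fractions of $A$ is an iterated skew Laurent extension of a division ring, hence a maximal order. So it contains any $y$ with $yI\subseteq I$ for an ideal $I\neq0$. Let $y'$ be the top homogeneous component of $y$, and let $I'$ be the ideal spanned by the top components of the elements of $I$. Then $y'I'\subseteq I'$. Since $I'$ is $\sigma$-stable, $I'A[f^{\pm1};\sigma]$ is an ideal. Therefore $y'\in A[f^{\pm1};\sigma]$, which forces $y'\in A$. Replace $y$ by $y-y'$ and repeat. The other side is analogous.
\end{pf}

\begin{theorem}\label{maxord}
All algebras in Theorem \ref{main} are domains and maximal orders.
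\end{theorem}
\begin{pf}
We first treat $T_{v,w}=R_{v,w}(\rho)$ for all $v\le w$ in $W$, by induction on $l(w)$. Its basis in degree $n$ is indexed by $B_w(n\rho)\cap B^v(n\rho)$. The algebra $T_{e,e}$ is a polynomial ring in one variable.

Let $w\neq e$ and put
\[
i=i_1,\qquad w'=s_iw,\qquad u=\min\{v,s_iv\},\qquad u'=s_iu.
\]
The lifting property gives $u\le w'$ and $u'\le w$. By induction $T_{u,w'}$ is a maximal order. We show that $T_{u',w}$ and $T:=T_{u,w}$ are maximal orders; one of them is $T_{v,w}$.

The $E_i^{(k)}$ and $F_i^{(k)}$ act on $T$, and its basis is indexed by a union of $i$-strings. Let $N^+$ and $N^-$ be the spans of the basis elements at the tops and at the bottoms of these strings. By (\ref{top}) they are the joint kernels of the $F_i^{(k)}$ and of the $E_i^{(k)}$, $k>0$. So they are subalgebras, and $N^+$ is of type $\Sigma\cap\{a_1=0\}$, where $\Sigma$ is the type of $T$.

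For a weight vector $x\in N^+$ put $\Phi(x)=xE_i^{(m)}$ with $m=(\wght\,x,\alpha_i^\vee)$. By (\ref{top}), $\Phi$ sends the top of each string to its bottom. In the expansion (\ref{leibE}) of $\Phi(xy)$ only one term survives, and its coefficient is $1$. Hence $\Phi:N^+\to N^-$ is an algebra isomorphism.

\smallskip
\emph{Step 1: $N^+$ and $N^-$ are maximal orders.} By (D1) the projection $T\to T_{u,w'}$ identifies $N^+$ with the span of the basis elements with $\vep_i=0$. It contains $g=f_{w'\rho}$. By Lemma \ref{extremal}.1 for $w'$, the element $g$ is regular, $q$-commutes with the basis, and shifts exponents by a fixed vector. In $T_{u,w'}$ one has $g^nx_b=x_{b_{nw'\rho}\otimes b}$. Since $(w'\rho,\alpha_i^\vee)>0$, this lies in $N^+$ for large $n$, by (\ref{tensor}). Thus $N^+[g^{-1}]=T_{u,w'}[g^{-1}]$ is a maximal order. By Lemma \ref{descent} so is $N^+$, and hence $N^-$.

\smallskip
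\emph{Step 2: $T_{u',w}$ is a maximal order.} By (D2) the projection $T\to T_{u',w}$ identifies $N^-$ with the span of the basis elements with $\vph_i=0$. It contains $g=f_{u'\rho}$.

By (P1) the basis of $T_{u',w}$ consists of the paths with all directions in the interval $[u',w]$. Appending a segment of direction $u'$ and duration one gives another such path. By (P2) and Lemma \ref{extremal}.2, this operation is right multiplication by $g$. So $g$ is regular and $q$-commutes with the basis.

Let $o(b)\ge0$ be the time for which the path $b$ has direction $u'$. Then $x_b\in T_{u',w}\,g^k$ if and only if $o(b)\ge k$. By (P3), multiplying the exponent of $b$ by $n$ multiplies $o(b)$ by $n$. If $n\,o(b)\ge n-m$ for all $n\ge m$, then $o(b)\ge1$. This proves $(*)$.

Finally $(u'\rho,\alpha_i^\vee)<0$, so (\ref{tensor}) gives $\vph_i(b\otimes b_{nu'\rho})=0$ for large $n$. Hence $T_{u',w}[g^{-1}]=N^-[g^{-1}]$, and Lemma \ref{descent} applies.

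\smallskip
\emph{Step 3: $T$ is a maximal order.} Filter $T$ by $c_1=\vph_i$. This is an algebra filtration by (\ref{lead}), and its lowest part is $N^-$. Form the skew polynomial ring $N^-[z;\sigma]$ with $zy=q_i^{-(\wght\,y,\alpha_i^\vee)}yz$. For $x$ of level at most $k$, consider the assignment
\begin{equation}\label{symbol}
x\longmapsto q_i^{k(k-1)/2}\,(xE_i^{(k)})\,z^k.
\end{equation}
Let $x,y$ be weight vectors of levels at most $m,n$, and put $y'=yE_i^{(n)}$. Then (\ref{leibE}) reads
\[
(xy)E_i^{(m+n)}=q_i^{-mn-m(\wght\,y',\alpha_i^\vee)}(xE_i^{(m)})\,y'.
\]
It follows that (\ref{symbol}) defines an algebra homomorphism $\gr T\to N^-[z;\sigma]$. Up to a power of $q$ it sends $x_{(n\rho,c_1,c_2,\dots,c_l)}$ to $x_{(n\rho,0,c_2,\dots,c_l)}z^{c_1}$, so it is injective.

Now invert $g=f_{w\rho}\in N^-$. Multiplication by $g$ preserves $c$, so the filtration extends to $T[g^{-1}]$. No reduced expression of $u$ begins with $s_i$, so the condition that $Z(c)$ contains $u$ does not involve $c_1$. Lemma \ref{onto} therefore shows that
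\[
\gr\big(T[g^{-1}]\big)\cong N^-[g^{-1}][z;\sigma].
\]
This is a maximal order by Step 1. Hence so is $T[g^{-1}]$, and by Lemma \ref{descent} so is $T$. This completes the induction.

\smallskip
\emph{Step 4: the general case.} By (\ref{dehom}) for $\Lambda=\N_0\rho$ and Lemma \ref{laurent} for the weight grading, $A_{v,w}$ is a maximal order. For general $\Lambda$, formula (\ref{dehom}) now shows that $R_{v,w}(\Lambda)[f_{w\lambda_0}^{-1}]$ is a maximal order. Lemma \ref{descent} with $\delta=(\lambda_0,0)$ gives the result for $R_{v,w}(\Lambda)$. Lastly, $R_w(\lambda)[f_\lambda^{-1}]$ is a skew Laurent extension of $D_w(\lambda)$, and Lemma \ref{laurent} applies once more.
\end{pf}

\subsection{Invariant prime quotients}
Call an ideal \emph{invariant} if it is spanned by weight vectors. Over an infinite field this is invariance under the torus which acts through the degree and the weight. Let $U_q[w]$ be the quantum Schubert cell algebra of De Concini, Kac and Procesi.

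\begin{cor}\label{primes}
Let $\dim\gfrak<\infty$ and let $q$ not be a root of unity. Every quotient of $S_q[G/P_S]=R(\lambda)$ or of $U_q[w]$ by an invariant prime ideal is AS-Cohen-Macaulay and a maximal order.
\end{cor}
\begin{pf}
Up to the conventions mentioned in Remark \ref{compare}, $A_{e,w}$ is isomorphic to $U_q[w]$, compatibly with the weight gradings \cite[Theorem 2.6]{Yak14}. The latter has exactly $|\{v\,|\,v\le w\}|$ invariant primes \cite{MC}; see also \cite[Section 2.4]{LY}. The kernels of the maps $A_{e,w}\to A_{v,w}$ are distinct and invariant, and they are prime by Theorem \ref{maxord}. So there are no others.

Let $P\neq\mathfrak m$ be an invariant prime of $R(\lambda)$. We reduce to the previous case by an argument of A.~Joseph \cite[9.3]{Jos}, as in \cite{Yak10}. Call a weight vector $y\notin P$ \emph{low} if $yE\in P$ for every nonempty product $E$ of the $E_i$. The $y_j$ in (\ref{Rmat}) may be taken to be combinations of such elements $yE$. So a low vector is normal modulo $P$, and therefore regular modulo $P$.

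If $x,y\in R_{n\lambda}$ are low and $m=(n\lambda,n\lambda)-(\wght\,x,\wght\,y)$, then $xy\equiv q^myx\equiv q^{2m}xy$ modulo $P$. Thus $m=0$, which forces $\wght\,x=\wght\,y\in Wn\lambda$. A weight vector of minimal weight in $R_\lambda\setminus P$ is low, so it is a multiple of $f_{w\lambda}$ for some $w\in W^S$. By (\ref{leibE}) all powers $f_{w\lambda}^n$ are low. Up to scalars they are the only low vectors.

The ideal $Q_w$ is stable under the $E_i$ and contains none of these powers. Hence $Q_w\cap R_{n\lambda}\subseteq P$, since otherwise a weight vector of minimal weight in the difference would be low. So $P$ comes from an invariant prime of $R_w(\lambda)[f_{w\lambda}^{-1}]$. By (\ref{dehom}) that prime is generated by an invariant prime of $A_{e,w}$. Therefore $R(\lambda)/P=R_{v,w}(\lambda)$ for some $v\le w$. Theorems \ref{main} and \ref{maxord} now give the result.
\end{pf}

\subsection{The AS-Gorenstein property}
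Let $A$ be a noetherian connected graded AS-Cohen-Macaulay domain with enough normal elements. The noncommutative form of Stanley's theorem \cite[Theorem 6.2]{JZ} says that $A$ is AS-Gorenstein if and only if its Hilbert series satisfies
\begin{equation}\label{sym}
H_A(t^{-1})=\pm t^mH_A(t)\quad\mbox{for some }m\in\Z.
\end{equation}
In that case $A$ is also Auslander-Gorenstein and Cohen-Macaulay with respect to Gelfand-Kirillov dimension \cite[Theorem 0.2]{Zha97}. Theorems \ref{main} and \ref{maxord} supply the hypotheses, and our bases do not depend on $\field$ or $q$. This proves the following.

\begin{cor}\label{gor}
An algebra in Theorem \ref{main} is AS-Gorenstein if and only if {\upshape(\ref{sym})} holds, and if and only if the corresponding commutative algebra for $\field=\C$ and $q=1$ is Gorenstein.
\end{cor}

For Schubert varieties the classical formula for the canonical divisor makes this explicit.

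\begin{proposition}\label{gorschub}
Let $\dim\gfrak<\infty$, let $\lambda\in P^+\setminus\{0\}$ have stabiliser $W_S$, and let $w\in W^S$. The following hold for all $\field$ and $q$.
\begin{enumerate}
\item The algebra $R_w(\lambda)$ is AS-Gorenstein if and only if there is $m\in\Z$ such that $(m\lambda-\rho,\beta^\vee)=1$ for all positive roots $\beta$ with $ws_\beta\in W^S$ and $l(ws_\beta)=l(w)-1$.
\item The algebra $R(\lambda)$ is AS-Gorenstein if and only if the sum of the positive roots outside $\Z S$ lies in $\Z\lambda$. This holds for every fundamental weight $\lambda$.
\item The quantum big cell is AS-Gorenstein.
\end{enumerate}
\end{proposition}
\begin{pf}
By Corollary \ref{gor} we may take $\field=\C$ and $q=1$. The case $w=e$ is trivial. Otherwise $R_w(\lambda)$ is the normal, Cohen-Macaulay homogeneous coordinate ring of a Schubert variety $X\subseteq G/P_S$ of positive dimension. It is Gorenstein if and only if the canonical class of $X$ is an integral multiple of the hyperplane class.

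The class group of $X$ is free on the Schubert divisors $X_{ws_\beta}$, with $\beta$ as in the statement. By Chevalley's formula the hyperplane class has coefficients $(\lambda,\beta^\vee)$. The anticanonical class has coefficients $1+(\rho,\beta^\vee)$. Indeed, this holds in $G/B$ by \cite[Theorem 4.2]{Ram}, and the Schubert variety of $w$ in $G/B$ maps birationally onto $X$. This proves 1.

The sum of roots in 2 is the weight of the anticanonical bundle of $G/P_S$, and it lies in $\sum_{\alpha_i\notin S}\Z\omega_i$. This proves 2. Finally, the classical big cell is an affine space.
\end{pf}

\subsection{Two examples}
Let $\gfrak=\mathfrak{sl}_4$, $\lambda=\omega_2$ and $w=s_2s_1s_3s_2$, so that $R_w(\lambda)$ is the quantum Grassmannian of planes in four-space. For $v=s_1$ the set $\Gamma_{v,w}$ is the face $c_2=0$, and $R_{v,w}(\lambda)$ is the quotient by the Pl\"ucker coordinate $[14]$. This is a positroid variety which is not a Richardson variety of the Grassmannian. For $v=s_2$ one obtains the union of the faces $c_1=0$ and $c_4=0$. Here the degenerate algebra has zero divisors, although $R_{v,w}(\lambda)$ has none.

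Now let $\gfrak$ be of type $G_2$ and let $\lambda$ be the highest root. The set $W^S$ is a chain with elements of lengths $0,\dots,5$. For lengths $1,\dots,5$ there is a single root $\beta$ in Proposition \ref{gorschub}.1, and the pairs $\big((\lambda,\beta^\vee),\,1+(\rho,\beta^\vee)\big)$ are
\[
(1,2),\quad(3,5),\quad(2,4),\quad(3,6),\quad(1,3).
\]
So for every $\field$ and $q$ all six quantum Schubert varieties are AS-Cohen-Macaulay maximal orders, and the one of length two is the only one which is not AS-Gorenstein.

\end{document}
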